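\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Sharp escape probabilities for branching Brownian motion\\ among mild obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
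\maketitle

\begin{abstract}
A critical branching Brownian motion is killed at a small rate $\e$ in Poissonian obstacles. We estimate the quenched probability that it leaves a domain of size $R$, with no relation imposed between $\e$ and $R$. In every dimension, we find the exact range in which the formula of Le Gall and V\'eber is an asymptotic equivalent, and the leading correction outside this range. In dimension $d\geq4$, we obtain a deterministic equivalent in the whole range. It rests on a uniform variance bound for the Green function, which also shows that the quenched and annealed Lyapunov exponents coincide for small $\e$, without any additional killing.

\smallskip
\noindent{\bf Keywords and phrases.} Branching Brownian motion, Poissonian obstacles, escape probability, Lyapunov exponent, weak disorder, semilinear partial differential equation.

\smallskip
\noindent{\bf MSC2020 Classification Numbers.} Primary: 60K37, 60J80. Secondary: 82B44.
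\end{abstract}

\section{Introduction}

This paper deals with the probability that a critical branching population travels very far through weakly absorbing obstacles. Here is the simplest instance. Unit balls are centered at the points of a Poisson process in $\R^d$ and cover a fraction $\ka$ of space. A critical branching Brownian motion starts from one particle at the origin, and each particle dies at rate $\e$ while it lies in a ball. For fixed obstacles, how likely is it that some particle reaches distance $R$?

Le Gall and V\'eber \cite{LV} proved that the obstacles act like a uniform killing rate $\ka\e$ as long as $\e R^2$ stays bounded. When $\e R^2\to\infty$, their theorem only says that the escape probability is $o(R^{-2})$. They gave exponential bounds with unmatched constants in this regime and asked for more precise information.

We show that the uniform rate $\ka\e$ gives the escape probability up to a factor $1+o(1)$ far beyond the scale $\e\approx R^{-2}$. The exact condition is $\e\ll R^{-2/3}$ if $d\geq 3$, $\e\ll(R\log R)^{-2/3}$ if $d=2$, and (in probability) $\e\ll R^{-1}$ if $d=1$. If $d\geq4$, a slightly smaller uniform rate gives the correct equivalent for all $R$.

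We now describe the general model, which is that of \cite{LV}. Let $\Theta$ be a finite measure on the compact subsets of $\bar B(0,r_0)$. Under $\bP$, the environment $\vp=\sum_i\delta_{(x_i,K_i)}$ is a Poisson measure with intensity $dx\otimes\Theta$, and $\Gamma=\bigcup_i(x_i+K_i)$. We set
$$\ka=\bP(0\in\Gamma),\qquad \cC(x)=\bP(0\in\Gamma,\,x\in\Gamma)-\ka^2,$$
and assume $\ka>0$. The function $\cC$ is continuous, nonnegative, compactly supported and positive at $0$. Particles perform Brownian motions and are killed at rate $\e$ in $\Gamma$. They branch at rate $1$, with an offspring distribution $\nu$ of mean $1$ and variance $\sigma^2\in(0,\infty)$.

Fix a bounded $C^2$ domain $A$ containing $0$, and put $\rho={\rm dist}(0,A^c)$. Let $p_\e(R)$ be the quenched probability that the process started from one particle at $0$ hits $(RA)^c$. For $a\geq0$, let $u_{(a)}$ be the unique nonnegative solution of
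$$\tfrac12\Delta u=\tfrac{\sigma^2}{2}u^2+au\quad\hbox{in }A,\qquad u_{|\partial A}=+\infty.$$
The map $a\mapsto u_{(a)}(0)$ is positive and continuous, and Theorem 1 of \cite{LV} states that
\begin{equation}\label{LV}
\lim_{R\to\infty}\ \sup_{\e\geq0}\big|R^2p_\e(R)-u_{(\ka\e R^2)}(0)\big|=0,\qquad\bP\hbox{-a.s.}
\end{equation}

We study the ratio of the two terms in (\ref{LV}). Let $G^0$ be the Green function of $-\frac12\Delta$ when $d\geq3$, and define $\delta=\delta(\e)$ and $\gamma>0$ by
$$(\delta,\gamma)=\begin{cases}
\big(\e,\ \int G^0(x)\,\cC(x)\,dx\big)&\hbox{if }d\geq3,\\[2pt]
\big(\e\log\frac1\e,\ \frac1{2\pi}\int\cC(x)\,dx\big)&\hbox{if }d=2,\\[2pt]
\big(\sqrt\e,\ \frac1{2\sqrt{2\ka}}\int\cC(x)\,dx\big)&\hbox{if }d=1.
\end{cases}$$
If $d\geq2$, set $\Xi=0$. If $d=1$, let $e^{\Xi}$ be the average of
$$\exp\Big(-\sqrt{\e/(2\ka)}\,\big(|\Gamma\cap[0,y]|-\ka|y|\big)\Big)$$
over the one or two points $y\in\partial(RA)$ with $|y|=\rho R$. Here $[0,y]$ is the segment joining $0$ and $y$.

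In our statements, the limits $R\to\infty$ and $\e\to0$ are joint. That is, each $o(1)$ is smaller than any given $\eta>0$ for \emph{all} $R\geq R_0$ and $0<\e\leq\e_0$. In almost sure statements, $R_0$ and $\e_0$ may depend on $\vp$.

\begin{theo}\label{th1}
Let $d\geq1$. Then $\bP$-a.s., as $R\to\infty$ and $\e\to0$,
$$\log\frac{R^2p_\e(R)}{u_{(\ka\e R^2)}(0)}=\Xi+\Big(\frac{\gamma\rho}{\sqrt{2\ka}}+o(1)\Big)R\sqrt\e\,\delta(\e)+o(1).$$
\end{theo}

\begin{coro}\label{cor}
Let $R\to\infty$ and $\e\to0$ along a sequence, and consider the ratio $R^2p_\e(R)/u_{(\ka\e R^2)}(0)$.

\noindent{\rm(i)} If $d\geq2$ and $R\sqrt\e\,\delta(\e)\to b\in[0,\infty]$, the ratio tends a.s.\ to $\exp(\gamma\rho b/\sqrt{2\ka})$. Hence it tends to $1$ if and only if $R\sqrt\e\,\delta(\e)\to0$.

\noindent{\rm(ii)} If $d=1$, the ratio tends to $1$ in probability if and only if $\e R\to0$, and it does so a.s.\ if $\e R\log\log R\to0$. If $\e R\to b\in(0,\infty)$, it has a nondegenerate limit in law.

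\noindent{\rm(iii)} If $d\geq 1$ and $\e R^2\to\infty$, then a.s.\ $\log(p_\e(R)/\e)\sim-\rho R\sqrt{2\ka\e}$.
\end{coro}

When $R\sqrt\e\,\delta(\e)\to\infty$, Theorem \ref{th1} gives a two-term expansion of $\log p_\e(R)$, but no equivalent of $p_\e(R)$. The next theorem provides one when $d\geq4$. Let $\cG_\e(x)$ be the Green function of $-\frac12\Delta+\e\ind_\Gamma$ in $\R^d$, evaluated at $(0,x)$.

\begin{theo}\label{th2}
Let $d\geq4$, and let $R\to\infty$ and $\e\to0$.

\noindent{\rm(i)} We have $p_\e(R)/\bE[p_\e(R)]\to1$ in $L^1(\bP)$. If moreover $\e R^2\to\infty$, then
$$\bE[p_\e(R)]\sim\frac{12\ka\e}{\sigma^2}\,\sqrt{2\ka\e}\int_{\partial(RA)}\bE[\cG_\e(y)]\,dy,$$
where $dy$ is surface measure.

\noindent{\rm(ii)} Suppose that $\Theta$ is invariant under rotations. There are numbers $\ka_\e=\ka-\gamma\e+o(\e)$, depending only on $\e$ and $\Theta$, such that
$$\frac{R^2p_\e(R)}{u_{(\ka_\e\e R^2)}(0)}\longrightarrow1\qquad\hbox{in }L^1(\bP).$$
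\end{theo}

Two limitations should be stated. We do not prove almost sure convergence in Theorem \ref{th2}. Also, the theorem is false for $d=1$ by Corollary \ref{cor}, but we do not settle the cases $d=2,3$. The strong disorder results of \cite{Zy2} suggest that it fails there too.

The main ingredient of Theorem \ref{th2} is a statement about a single particle.

\begin{theo}\label{th3}
Let $d\geq4$. There exist $\e_0>0$ and $C<\infty$ such that
$$\Var\cG_\e(x)\leq C\e\,\bE[\cG_\e(x)]^2\qquad\hbox{for all }\e\in(0,\e_0]\hbox{ and all }x\neq0.$$
\end{theo}

By Chebyshev's inequality, for fixed small $\e$ the functions $\cG_\e$ and $\bE[\cG_\e]$ have the same exponential rate of decay in every direction. In other words, the quenched and annealed Lyapunov exponents coincide.

Let us indicate why these results hold. Branching affects the escape probability only near the boundary, where it produces the factor $12\ka\e/\sigma^2$. The rest is a problem about one killed Brownian motion. For $d\geq 2$, changing the obstacles near one point changes its survival probability by a factor $1+O(\delta)$. So if we weight $\bP$ by a product of such probabilities, the local law of the environment hardly changes, and the weighted means solve equations whose potential is nearly constant. Computing this potential to the next order gives $\gamma$. The same observation controls the fluctuations.

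We end with some comments on earlier work. Lyapunov exponents in a Poissonian potential were introduced by Sznitman \cite{Sz}. Their first-order behaviour for small potentials was found by Kosygina, Mountford and Zerner \cite{KMZ} on the lattice, and by Rue\ss\ \cite{Ru} for Brownian motion. This is the analogue of Corollary \ref{cor}(iii) when $R\to\infty$ first. Equality of the two exponents for $d\geq4$ was proved for random walks by Flury \cite{Fl}, Zygouras \cite{Zy1} and Ioffe and Velenik \cite{IV}, for small perturbations of a \emph{positive constant} potential. The case without this constant is raised in \cite{KM}, and the Brownian case in \cite[p.~326]{Sz} and \cite{Ru}. We know of no earlier solution. Theorem \ref{th3} answers the question for the potential $\e\ind_\Gamma$; we do not treat the additive potentials of \cite{Sz}. Recent work on critical branching in other settings includes \cite{CGZ,HZ}.

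Several of our tools are borrowed. Local modifications of the environment are used in \cite{KM} to bound crossing times. The second moment approach to weak disorder goes back to Bolthausen \cite{Bo}. The expansion in arcs and the bootstrap of Section 4 are in the spirit of the lace expansion \cite{Sl}. The shift in Lemma \ref{semi} is an argument of Mermin--Wagner type (see \cite{MP}). Concentration comes from the entropy method \cite{BLM}, and the case $d=1$ from the classical Riccati transformation.

Section 2 contains preliminary estimates. Section 3 gives the single-particle version of Theorem \ref{th1}, and Section 4 proves Theorem \ref{th3}. We return to the branching process in Section 5, where Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor} are proved.

\section{Preliminaries}

\subsection{Notation}

Constants $c,C>0$ depend only on $d,\Theta,\nu,A$, and $f\asymp g$ means $cg\leq f\leq Cg$. The parameter $\e$ is always small. From now on we multiply distances by $\sqrt\e$, and set
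$$L=R\sqrt\e,\qquad D=LA,\qquad V=\ind_{\sqrt\e\,\Gamma},\qquad\la=\sqrt{2\ka},\qquad c_*=12\ka/\sigma^2.$$
Unless otherwise stated, $L$ is large. We write $\dd(x)={\rm dist}(x,D^c)$ and $D_k=\{x\in D:\dd(x)\leq k\}$. A \emph{small ball} is a ball of radius $r=(2r_0+\sqrt d)\sqrt\e$.

Under $\rmP_x$, $\xi$ is a Brownian motion started at $x$, and $\tau$ is its exit time from $D$. A \emph{potential} is a measurable function $q:\R^d\to[0,2]$. We let $G^q(x,y)$ be the Green function of $-\frac12\Delta+q$ in the whole of $\R^d$, and put
$$h^q(x)=\rmE_x\Big[\exp\Big(-\int_0^\tau q(\xi_s)\,ds\Big)\Big],\qquad\mu^q(y)=\frac{G^q(0,y)\,h^q(y)}{h^q(0)}.$$
Thus $h^q=1$ outside $D$. We omit the superscript when $q$ is clear from the context. Equations are understood in the weak sense.

\subsection{Brownian motion in a bounded potential}

We use Harnack's inequality in the following form. If $f>0$ solves $\frac12\Delta f=qf$ in $B(x,s)$ with $s\leq1$, then $|\nabla\log f(x)|\leq C/s$. The exterior ball condition gives $h\geq c$ on $D_2$, and $G(x,z)\geq c$ when $|x-z|\leq1$. Hence, for $f=h$ or $f=G(\cdot,z)\wedge1$,
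\begin{equation}\label{lip}
|\log f(x)-\log f(y)|\leq C(1+|x-y|).
\end{equation}

For a constant potential $a>0$, we have $G^a(x)\asymp|x|^{-(d-1)/2}e^{-\sqrt{2a}|x|}$ for $|x|\geq1$, and
\begin{equation}\label{hom1}
\log h^a(0)=-\rho L\sqrt{2a}+O(\log L),
\end{equation}
locally uniformly in $a$. To see (\ref{hom1}), compare $\tau$ with the exit time of $B(0,\rho L)$ and with the hitting time of an exterior unit ball tangent at a nearest boundary point. Since $a\mapsto\log h^a(0)$ is convex, (\ref{hom1}) implies that, as $a\to\ka$ and $L\to\infty$,
\begin{equation}\label{hom2}
\log h^a(0)-\log h^\ka(0)=(1+o(1))\,(\ka-a)\,\rho L/\la.
\end{equation}

\begin{lemma}\label{det}
{\rm(i)} Let $k\geq1$. Suppose that $E$ is a ball of radius $k$ and $f$ is $h$ or $G(\cdot,z)\wedge1$, or that $E=D_k$ and $f=h$. Then
$$\int_EG(x,y)q(y)f(y)\,dy\leq Ckf(x).$$

\noindent{\rm(ii)} Let $d\geq2$. If $d=2$, consider only potentials bounded below by $\e^{17}$. Let $B$ be a small ball, and let $f$ be $h$ or $G(\cdot,z)$. Then
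$$I:=\frac1{f(x)}\int_BG(x,y)f(y)\,dy\leq C\delta.$$
Modifying $q$ inside $B$ changes $\log f(x)$ by at most $CI$. For this last bound, $B$ may be replaced by $B\cap D$ in the definition of $I$ when $f=h$.
\end{lemma}

\pf{Proof} In both parts $f$ is excessive for Brownian motion killed at rate $q$. So this process, started at $x$, reaches $\{f\geq a\}$ with probability at most $f(x)/a$.

(i) The integral of $G(x,\cdot)q$ over $\{f\geq a\}$ is the probability of being killed in this set. The set $\{a\leq f<ea\}$ therefore contributes at most $ef(x)$. By (\ref{lip}), $E$ is covered by $Ck$ such sets.

(ii) Let $G^*$ be the Green function for the constant potential $0$ if $d\geq3$, and $\e^{17}$ if $d=2$. Then $G\leq G^*$ and $\int_BG^*(x-y)\,dy\leq C\delta$ for every $x$. The strong Markov property at the hitting time of $\bar B$ gives
$$\int_BG(x,y)\,dy\leq C\delta f(x)/\min_{\bar B}f.$$
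If $f=h$, or if $z$ is at distance at least $3r$ from the center of $B$, then $\max_{\bar B}f\leq C\min_{\bar B}f$ and the bound follows. By symmetry of $G$, it remains to treat $f=G(\cdot,z)$ when both $x$ and $z$ are within $3r$ of the center. Then $G(x,z)\geq G^2(x-z)\geq cG^*(x-z)$, where $G^2$ refers to the constant potential $2$. Since one of $|x-y|$, $|y-z|$ is at least $|x-z|/2$,
$$G^*(x-y)G^*(y-z)\leq CG^*(x-z)\big(G^*(x-y)+G^*(y-z)\big),$$
and we integrate over $y\in B$.

Now let $q_s=q+s(q'-q)$, where $q'=q$ outside $B$. The resolvent identity gives
\begin{equation}\label{deriv}
\partial_s\log f_s(x)=-\frac1{f_s(x)}\int G_s(x,y)(q'-q)(y)f_s(y)\,dy.
\end{equation}
When $f=h$, the kernel $G_s$ here is the smaller Dirichlet Green function of $D$. The right-hand side is $O(\delta)$. Hence $G^{q_s}\asymp G^q$ and $f_s\asymp f$, and it is in fact $O(I)$. \fin

\subsection{Weighting the environment}

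Divide $\R^d$ into cubes of side $\sqrt\e$, with centers $y_1,y_2,\ldots$ The $i$-th \emph{cell} is the collection of rescaled obstacles attached to Poisson points in the $i$-th cube. Cells are independent. The $i$-th cell affects $V$ only in the small ball $B_i$ centered at $y_i$, and each $V(y)$ depends on at most $C$ cells.

For a bounded positive random variable $F$, let $\alpha(F)$ be the supremum of the changes in $\log F$ caused by modifying one cell. Note that $\alpha(FF')\leq\alpha(F)+\alpha(F')$. We write
$$\bE_F[X]=\bE[FX]/\bE[F].$$
In this subsection $d\geq2$ and $q=V+m$, where either $m=\e^{17}$, or $m=0$ and $d\geq3$. By Lemma \ref{det}(ii), each of the variables $G(x,y)$, $h(x)$, $\mu(y)$ has $\alpha\leq C\delta$.

\begin{lemma}\label{tilt}
Suppose that $\alpha(F)$ is smaller than a suitable constant.

\noindent{\rm(i)} If $X\geq0$ depends on $n$ cells, then $e^{-n\alpha(F)}\bE[X]\leq\bE_F[X]\leq e^{n\alpha(F)}\bE[X]$.

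\noindent{\rm(ii)} We have $\bE_F[G(x,\cdot)]=G^{\tilde q}(x,\cdot)$ for a deterministic potential $\tilde q$ (depending on $F$ and $x$) such that $|\tilde q-\ka|\leq C(\alpha(F)+\delta)$. Similarly $\bE_F[h]=h^{\tilde q}$, for another such potential.

\noindent{\rm(iii)} For $E$ and $f$ as in Lemma \ref{det}{\rm(i)},
$$\bE_F\Big[\frac1{f(x)}\int_EG(x,y)f(y)\,dy\Big]\leq Ck.$$
\end{lemma}

\pf{Proof} Given the other cells, $F$ varies by a factor of at most $e^{n\alpha(F)}$, which proves (i). For (ii), average the equation satisfied by $G(x,\cdot)$. This gives the same equation with potential $\tilde q(y)=m+\bE_{FG(x,y)}[V(y)]$, and (i) applies. The function $h$ is treated in the same way. For (iii), apply (i) to $X=V(y)$ and to the weight $FG(x,y)f(y)/f(x)$. It shows that inserting the factor $q(y)$ in the integral decreases the expectation by at most a constant factor. Then use Lemma \ref{det}(i). \fin

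In particular, (ii) bounds $\bE_F[G(x,y)]$ above and below by Green functions of constant potentials close to $\ka$. By absorbing the other factors into $F$, we can apply it successively to several Green functions in a product.

\subsection{The semilinear equation}

Let $\Upsilon$ be the generating function of $\nu$ and $\Phi(s)=\Upsilon(1-s)-1+s$. On $[0,1]$, $\Phi$ is increasing and $cs^2\leq\Phi(s)\leq\frac{\sigma^2}2s^2$. Moreover $\Phi(s)\sim\frac{\sigma^2}2s^2$ as $s\to 0$. Let $u^q$ be the solution, with values in $[0,1/\e]$, of
$$\tfrac12\Delta u=qu+\e^{-2}\Phi(\e u)\quad\hbox{in }D,\qquad u_{|\partial D}=1/\e.$$
The usual decomposition at the first branching time (as in the proof of Lemma 1 of \cite{LV}) and scaling give $p_\e(R)=\e u^V(0)$. For a constant $a$, the function $v^a(x)=L^{-2}u_{(aL^2)}(x/L)$ solves $\frac12\Delta v=av+\frac{\sigma^2}2v^2$ in $D$, with infinite boundary values. Thus
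\begin{equation}\label{ratio}
\frac{R^2p_\e(R)}{u_{(a\e R^2)}(0)}=\frac{u^V(0)}{v^a(0)}.
\end{equation}
The comparison principle gives
\begin{equation}\label{comp}
u^q\leq C\dd^{-2},\qquad u^q\leq Ch^q\ \hbox{ on }\{\dd\geq1\},\qquad\frac{2s}{\sigma^2}\,h^{q+s}\leq u^q\leq\frac{h^q}\e,
\end{equation}
for $0<s\leq\sigma^2/(2\e)$. The first bound is the Keller--Osserman estimate. The second follows from it, because $h^q\geq c$ on $\{\dd=1\}$. The lower bound holds because its left-hand side is a subsolution. Except for the bound by $h^q/\e$, these inequalities also hold for $v^a$, with $q=a$.

\begin{lemma}\label{layer}
Let $\e\to0$ and $L\to\infty$. Let $y$ and $q$ vary in such a way that $\dd(y)\to t\in(0,\infty)$ and $q(y+\cdot)\to\ka$ weakly. Then
$$h^q(y)\to e^{-\la t},\qquad u^q(y)\to U(t):=\frac{c_*e^{-\la t}}{(1-e^{-\la t})^2}.$$
Likewise $v^a(y)\to U(t)$ if $a\to\ka$.
\end{lemma}

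\pf{Proof} After a translation and a rotation, $D$ converges to $\{x_1>0\}$. By (\ref{comp}) and interior estimates, $u^q$ converges locally uniformly along subsequences. Any limit $w$ solves $\frac12\Delta w=\ka w+\frac{\sigma^2}2w^2$. It also satisfies
$$\frac{2s}{\sigma^2}e^{-\sqrt{2(2+s)}\,x_1}\leq w(x)\leq Cx_1^{-2}\qquad\hbox{for every }s>0,$$
so $w\to\infty$ uniformly as $x_1\to0$. The function $U(x_1)$ solves the same equation. Since $\ka>0$, the maximum principle in a half-space applies to differences that are bounded above. It gives $U(x_1+s)\leq w(x)\leq U(x_1-s)$ for $0<s<x_1$. Hence $w=U(x_1)$. The same proof works for $v^a$. Finally, any limit of $h^q$ solves $\frac12\Delta w=\ka w$ and lies between $e^{-2x_1}$ and $1$, so it equals $e^{-\la x_1}$. \fin

\section{Quenched estimates for a single particle}

Set $\Lambda=\log h^\ka(0)+\Xi+\gamma\rho L\delta/\la$. All limits in this section are taken as $\e\to0$ and $L\to\infty$.

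\begin{prop}\label{lin}
Let $m=0$ or $m=\e^{17}$. Then $\bP$-a.s., $\log h^{V+m}(0)=\Lambda+o(1+L\delta)$.
\end{prop}

For $d\geq2$ we need two lemmas, in which $q=V+\e^{17}$. Their proofs come after that of the proposition.

\begin{lemma}\label{mean}
If $d\geq2$, then $\log\bE[h(0)]=\Lambda+o(1+L\delta)$.
\end{lemma}

\begin{lemma}\label{conc}
Let $d\geq2$, $Z=\log h(0)$, and fix $M>0$. There is a deterministic $\Sigma=O(\delta)+o(\e^{d/2}L)$ such that
$$\log\bE[e^{s(Z-\bE[Z])}]\leq\Sigma s^2\qquad\hbox{for }|s|\leq M\log(1/\e).$$
\end{lemma}

\pf{Proof of Proposition \ref{lin}} We shall prove that for any $\eta,M>0$, if $\e$ is small and $L$ is large, then
\begin{equation}\label{tail}
\bP\big(|\log h^{V+m}(0)-\Lambda|>\eta(1+L\delta)\big)\leq R^{-M}.
\end{equation}
This is enough, for the following reason. By the Borel--Cantelli lemma, the conclusion then holds for $R\in\N$ and $\e\in R^{-6}\N$. In the original coordinates, $h^{V+m}(0)$ is monotone in $\e$. Since $\e\geq R^{-2}$, $\Lambda$ changes by $o(1)$ between consecutive values of $\e$ in the grid. Changing $R$ by at most $1$ moves $\partial D$ by $O(\sqrt\e)$. By the strong Markov property and the exterior ball condition, this changes $\log h^{V+m}(0)$ and $\Lambda$ by $o(1)$.

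\smallskip
\emph{The case $d\geq2$, $m=\e^{17}$.} We have $\Sigma\log(1/\e)=o(1+L\delta)$. Lemma \ref{conc} with $s=1$ gives $0\leq\log\bE[h(0)]-\bE[Z]\leq\Sigma$. Combine this with Lemma \ref{mean}, and apply Chernoff's bound with $s=\pm M'\log(1/\e)$. The probability in (\ref{tail}) is then at most
$$2\exp\big(-\tfrac12\eta M'(1+L\delta)\log(1/\e)\big).$$
Since $\log R\leq2(1+L\delta)\log(1/\e)$, it suffices to take $M'$ large.

\smallskip
\emph{The case $d\geq2$, $m=0$.} Put $m'=\e^{17}$. If $L\leq\e^{-4}$, then in every environment
\begin{equation}\label{mass}
h^{V+m'}(0)\leq h^V(0)\leq e^{m'L^4}h^{V+m'}(0)+\rmP_0(\tau>L^4)=(1+o(1))\,h^{V+m'}(0),
\end{equation}
because $\rmP_0(\tau>L^4)\leq Ce^{-cL^2}$ and $h^{V+m'}(0)\geq e^{-CL}$. So assume $L>\e^{-4}$. The lower tail is controlled by the previous case. For the upper tail, by Markov's inequality, it suffices to show that
\begin{equation}\label{upper}
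\log\bE[h^V(0)]\leq\Lambda+o(L\delta).
\end{equation}

Let $L_0=\e^{-3/2}$ and $n=[\rho L/L_0]$. For $0\leq j<n$, stage $j$ is the period between the hitting times of $jL_0$ and $(j+1)L_0$ by $|\xi|$. During stage $j$, an \emph{attempt} begins whenever $|\xi|$ reaches $jL_0+2$ for the first time after being at most $jL_0+1$. It succeeds if $|\xi|$ reaches $(j+1)L_0$ before $jL_0+1$. Since $|\xi|$ is a submartingale, this has probability at least $1/L_0$. So the mean number of attempts in a stage is at most $L_0$.

To each attempt, associate the time interval $I$ that runs from its beginning until $\xi$ has moved by $L_0-3$. This interval is contained in stage $j$. For the successful attempt, $\xi(I)$ lies in the shell $\{jL_0+1\leq|x|\leq(j+1)L_0-1\}$. The restrictions of $V$ to these shells are independent. Therefore, for almost every path,
$$\bE\big[e^{-\int_0^\tau V(\xi_s)ds}\big]\leq\prod_{j=0}^{n-1}\ \sum_{I\ {\rm in\ stage}\ j}\bE\big[e^{-\int_IV(\xi_s)ds}\big].$$
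The strong Markov property and stationarity now give $\bE[h^V(0)]\leq(L_0h_0)^n$, where $h_0$ is the value of $\bE[h^V(0)]$ for the domain $B(0,L_0-3)$. Apply Lemma \ref{mean}, (\ref{hom1}) and (\ref{mass}) to this ball. Since $\log L_0=o(L_0\delta)$, we get
$$\log(L_0h_0)=-\la L_0+(\gamma+o(1))L_0\delta/\la.$$
As $L_0+\log L=o(L\delta)$, (\ref{upper}) follows.

\smallskip
\emph{The case $d=1$.} Here $\delta=\sqrt\e$. Write $D=(-L_-,L_+)$ and $q=V+m$. Let $f_\pm(x)$ be the probability that Brownian motion killed at rate $q$ reaches $\pm L_\pm$ from $x$. On $(-\infty,L_+)$, $f_+'/f_+$ agrees with a stationary process $\psi$ such that $0\leq\psi\leq2$ and $\psi'=2q-\psi^2$. The difference $\chi=\psi-\la$ satisfies $\chi'=2(q-\ka)-2\la\chi-\chi^2$. Integrating, we get
\begin{equation}\label{ric}
\log f_+(0)=-\la L_+-\frac1\la\int_0^{L_+}(q-\ka)+\frac1{2\la}\int_0^{L_+}\chi^2+\frac{\chi(L_+)-\chi(0)}{2\la}.
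\end{equation}

We compare $\chi$ with its linear approximation. Put
$$\chi_1(x)=2\int_{-\infty}^xe^{-2\la(x-y)}(q(y)-\ka)\,dy,\qquad\chi_2=\chi-\chi_1.$$
These functions are bounded, and $\chi_2'=-(\la+\psi)\chi_2-\chi\chi_1$. Since $\psi\geq0$, for $x\geq x_0$ we have
\begin{equation}\label{chi2}
|\chi_2(x)|\leq|\chi_2(x_0)|e^{-\la(x-x_0)}+\int_{x_0}^xe^{-\la(x-y)}|\chi\chi_1|(y)\,dy.
\end{equation}
Take $x_0=0$ and use Young's inequality on $[0,L_+]$, first in $L^3$ (bounding $|\chi|$ by a constant) and then in $L^{3/2}$. With H\"older's inequality, this yields
$$\int_0^{L_+}|\chi^2-\chi_1^2|\leq C\int_0^{L_+}|\chi_1|^3+C|\chi_2(0)|.$$

Let $\|\cdot\|_n$ be the norm of $L^n(\bP)$, $n\geq2$. Burkholder's inequality gives $\|Y-\bE[Y]\|_n^2\leq C_n\sum_i\|Y-Y^{(i)}\|_n^2$, where $Y^{(i)}$ is obtained by resampling cell $i$. This resampling changes $\chi_1(x)$ by at most $C\delta e^{-2\la|x-y_i|}$. Hence $\|\chi_1(x)\|_n\leq C_n\sqrt\delta$. By (\ref{chi2}) with $x_0\to-\infty$, the same bound holds for $\chi_2$ and $\chi$. A second application gives
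$$\|Y-\bE[Y]\|_n\leq C_n\delta\sqrt L\qquad\hbox{for }Y=\int_0^{L_+}|\chi_1|^j,\quad j=2,3.$$
Finally, a direct computation gives $\bE[\chi_1(x)^2]\sim\frac\delta\la\int\cC=2\gamma\delta$. Thus (\ref{ric}) becomes
$$\log f_+(0)=-\la L_+-\frac1\la\int_0^{L_+}(V-\ka)+(\gamma+o(1))\frac{L_+\delta}\la+Y',$$
where the $o(1)$ is deterministic and $\|Y'\|_n^2\leq C_n\delta(1+L\delta)$. Since $R\leq((1+L\delta)/\delta)^2$, Markov's inequality shows that $|Y'|\leq\eta(1+L\delta)$ with probability $1-o(R^{-M})$. The same argument applies to $f_-$.

By Hoeffding's inequality, the integrals of $V-\ka$ are $o(L)$ with probability $1-o(R^{-M})$. On these events $f_\pm(0)\to0$, and the maximum principle gives $h^q(0)\sim f_+(0)+f_-(0)$. If $L_+\neq L_-$, the term of the farther endpoint is negligible. Since $h^\ka(0)\sim e^{-\la L_+}+e^{-\la L_-}$, we obtain (\ref{tail}). \fin

\pf{Proof of Lemma \ref{mean}} Write $m=\e^{17}$. By the proof of Lemma \ref{tilt}(ii), $\bE[h]=h^{\tilde q}$ with
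$$\tilde q=m+\ka-\theta,\qquad\theta(z)=\ka-\bE_{h(z)}[V(z)]=O(\delta).$$
We claim that $\theta(z)=(\gamma+o(1))\delta$, uniformly over $\{\dd\geq1\}$.

Let $V_z$ and $h_z$ be defined like $V$ and $h$, after deleting the obstacles that cover $z$. The resulting environment has the law of $\vp$ conditioned on $V(z)=0$. So $\bE[(1-V(z))h(z)]=(1-\ka)\bE[h_z(z)]$, that is,
$$\theta(z)=(1-\ka)\,\frac{\bE[h_z(z)-h(z)]}{\bE[h(z)]}.$$
Let $G_D$ be the Dirichlet Green function of $D$ for the potential $V+m$. Then
$$h_z(z)-h(z)=\int_{B(z,r)}G_D(z,y)\,(V-V_z)(y)\,h_z(y)\,dy.$$
In this integral $h_z(y)=(1+o(1))h(z)$, by Lemma \ref{det}(ii) and Harnack's inequality.

Put $\mathsf g=G^0$ if $d\geq3$, and $\mathsf g(x)=\frac1\pi\log\frac1{|x|}$ if $d=2$. Comparison with the constant potential $2$ in $B(z,1)$ gives $G_D(z,y)\geq(1-o(1))\mathsf g(y-z)$. In the other direction, $G_D\leq G$, and Lemma \ref{tilt}(ii) gives
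$$\bE_{h(z)}[G(z,y)]\leq G^{\ka/2}(y-z)=(1+o(1))\mathsf g(y-z).$$
The variable $(V-V_z)(y)\geq0$ depends on at most $C$ cells, and its mean is $\cC((y-z)/\sqrt\e)/(1-\ka)$. Apply Lemma \ref{tilt}(i), with $F=h(z)$ for the lower bound and $F=h(z)G(z,y)$ for the upper bound. We obtain
$$\theta(z)=(1+o(1))\int\mathsf g(y)\,\cC(y/\sqrt\e)\,dy=(\gamma+o(1))\delta,$$
as claimed.

Now interpolate between $\tilde q$ and the constant $\ka-\gamma\delta$, as in (\ref{deriv}). All intermediate potentials are at least $\ka/2$. So Lemma \ref{det}(i) gives $\int_{D_1}\mu\leq C$ and $\int_D\mu\leq CL$ for each of them. Hence
$$|\log\bE[h(0)]-\log h^{\ka-\gamma\delta}(0)|\leq C\delta+o(L\delta),$$
and (\ref{hom2}) concludes the proof. \fin

\pf{Proof of Lemma \ref{conc}} We first bound the weighted mean of $\mu(z)$. If $\alpha(F)$ is small and $|z|\geq1$, Harnack's inequality and Lemma \ref{tilt}(iii) give $\bE_F[\mu(z)]\leq C$. We claim that
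\begin{equation}\label{spread}
\bE_F[\mu(z)]\to0\qquad\hbox{as }\e\to0,\ \alpha(F)\to0,\ |z|\to\infty\hbox{ and }\dd(z)\to\infty.
\end{equation}
Suppose instead that $\bE_F[\mu(z)]\geq\eta>0$ along a sequence, and consider
$$w(y,y')=\bE_F\big[G(0,z+y)\,h(z+y')/h(0)\big].$$
As in Lemma \ref{tilt}(ii), $\frac12\Delta w=(2\ka+o(1))w$ in a growing ball of $\R^{2d}$. Also $\eta\leq w(0,0)\leq C$. A subsequence therefore converges locally uniformly to a positive solution $w_\infty$ of $\frac12\Delta w=2\ka w$ in $\R^{2d}$.

This solution grows at most exponentially, so $w_\infty=e^{-2\ka t}\,\mathsf p_t*w_\infty$, where $\mathsf p_t$ is the heat kernel. The identity
\begin{equation}\label{gauss}
\mathsf p_t(x+y)\,\mathsf p_t(x-y)=e^{-|y|^2/t}\,\mathsf p_t(x)^2
\end{equation}
and the Cauchy--Schwarz inequality give $w_\infty(X)w_\infty(-X)\geq e^{-|X|^2/t}w_\infty(0)^2$. Letting $t\to\infty$, we get $w_\infty(X)+w_\infty(-X)\geq2\eta$. Hence $\int_{|y|\leq k}w_\infty(y,y)\,dy\geq c\eta k^d$ for all $k$. But this integral is at most $Ck$ by Lemma \ref{tilt}(iii). Since $d\geq2$, this contradiction proves (\ref{spread}).

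Now take $F=e^{sZ}$, so that $\alpha(F)\leq C|s|\delta\to0$. We have $\bE_F[\mu(z)^2]=\bE_F[\mu(z)]\,\bE_{F\mu(z)}[\mu(z)]$. The last factor is bounded for $|z|\geq 1$, and by (\ref{spread}) it is small outside $B(0,k)\cup D_k$ when $k$ is large. Together with Lemma \ref{tilt}(iii), this gives
$$\bE_F\Big[\int_{D\setminus B(0,1)}\mu^2\Big]=o(L).$$
Let $Z_i$ be the value of $Z$ when cell $i$ is emptied. By Lemma \ref{det}(ii), $|Z-Z_i|\leq C\int_{B_i\cap D}\mu\leq C\delta$. We use the last bound for the balls that meet $B(0,1)$, and the Cauchy--Schwarz inequality for the others. This gives
$$\bE_F\Big[\sum_i(Z-Z_i)^2\Big]\leq\bE_F\Big[C\delta\int_{B(0,2)}\mu+C\e^{d/2}\int_{D\setminus B(0,1)}\mu^2\Big]\leq\Sigma,$$
with $\Sigma$ as in the statement.

The modified logarithmic Sobolev inequality \cite[Theorem 6.6]{BLM} states that
$$s\,\bE[Ze^{sZ}]-\bE[e^{sZ}]\log\bE[e^{sZ}]\leq\sum_i\bE\big[e^{sZ}\phi(-s(Z-Z_i))\big],\qquad\phi(x)=e^x-x-1.$$
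Since $\phi(x)\leq x^2$ for $|x|\leq1$, the function $\varphi(s)=\log\bE[e^{s(Z-\bE[Z])}]$ satisfies $s\varphi'-\varphi\leq\Sigma s^2$. Integrating $(\varphi(s)/s)'\leq\Sigma$ from $0$ gives the lemma. \fin

\section{The Green function in dimension four and higher}

In this section we prove Theorem \ref{th3}. We take $d\geq4$ and $q=V$, so that $\delta=\e$. By scaling, we must bound the variance of $G(0,x)$. Set
$$H=G\wedge1,\qquad\bar G(x)=\bE[G(0,x)],\qquad\bar H(x)=\bE[H(0,x)],\qquad N(x)=1\vee|x|^{2-d}.$$
Comparison with constant potentials gives $G(x,y)\asymp N(x-y)H(x,y)$. The strong Markov property at the hitting time of $\bar B(z,1)$ and (\ref{lip}) give $H(x,z)H(z,y)\leq CH(x,y)$. As $H$ is a decreasing function of the set of obstacles, the Harris--FKG inequality yields
\begin{equation}\label{fkg}
\bar H(z)\bar H(x-z)\leq\bE[H(0,z)H(z,x)]\leq C\bar H(x).
\end{equation}
Put $\la_\pm=(1\pm\frac1{20})\la$. By Lemma \ref{tilt}(ii), if $\alpha(F)=O(\e)$, then
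\begin{equation}\label{decay}
ce^{-\la_+|x-y|}\leq\bE_F[H(x,y)]\leq Ce^{-\la_-|x-y|}.
\end{equation}
For a given $x$, define $\pi(z)=\bar H(z)\bar H(x-z)/\bar H(x)$. From (\ref{fkg}) and (\ref{decay}),
\begin{equation}\label{pi}
\pi\leq C,\qquad\pi(y)\leq Ce^{2\la_+|y-z|}\,\pi(z).
\end{equation}

One may think of $\pi(z)$ as the probability that the annealed path from $0$ to $x$ passes near $z$. The next lemma shows that this path is spread out. It is proved at the end of the section.

\begin{lemma}\label{semi}
If $|w|^2\leq|x|$, then $\bar H(x+w)\bar H(x-w)\geq c\bar H(x)^2$.
\end{lemma}

\pf{Proof of Theorem \ref{th3}} \emph{Step 1: a bound on $\pi$.} By (\ref{fkg}) and Lemma \ref{tilt}(iii) with $F=H(0,x)$, the integral of $\pi$ over any ball of radius $k\geq1$ is at most $Ck$. Let $k=|z|\wedge|x-z|\geq1$. Lemma \ref{semi} gives $\pi(z+w)+\pi(z-w)\geq c\pi(z)$ for $|w|\leq\sqrt k$. Integrating over $w$, we find $\pi(z)\leq Ck^{-(d-1)/2}$. The region $\{2^j\leq|z|\wedge|x-z|<2^{j+1}\}$ therefore contributes at most $C2^{j}2^{-3j(d-1)/8}$ to $\int\pi^{7/4}$. Since $d\geq4$,
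\begin{equation}\label{bubble}
\int\pi(z)^{7/4}\,dz\leq C,\qquad\hbox{uniformly in }x.
\end{equation}

\emph{Step 2: a truncated second moment.} For $t\in(0,1]$, set
$$\omega_t(x)=\big(1\wedge(\bar H(x)/t)\big)^{1/4},\qquad Q_t=\sup_x\ \omega_t(x)\,\frac{\bE[H(0,x)^2]}{\bar H(x)^2}.$$
By (\ref{decay}) with $F=H(0,x)$ and with $F=1$, we have $Q_1\leq C$. Clearly $Q_{t/2}\leq2Q_t$. Since $\bar H\leq1$ and $t\leq1$,
$$\omega_t(z)\,\omega_t(x-z)\geq\big(1\wedge(\pi(z)\bar H(x)/t)\big)^{1/4}\geq c\,\pi(z)^{1/4}\omega_t(x).$$
Fix $x$ and $t$. It follows that
\begin{equation}\label{W}
\bE[H(0,z)^2]\,\bE[H(z,x)^2]\leq CW(z),\qquad W(z):=\frac{Q_t^2\,\bar H(x)^2}{\omega_t(x)}\,\pi(z)^{7/4}.
\end{equation}

\emph{Step 3: decoupling.} We claim that
\begin{equation}\label{decouple}
\bE[H(0,z)^2H(z,x)^2]\leq CW(z)\qquad\hbox{for every }z.
\end{equation}
Set $\beta_i(a,b)=\int_{B_i}(N(y-a)+N(y-b))\,dy$, which is at most $C\e$. We have
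$$N(y-a)N(y-b)\leq CN(a-b)(N(y-a)+N(y-b)).$$
By Lemma \ref{det}(ii) and (\ref{lip}), modifying cell $i$ therefore changes $\log G(a,b)$, and hence $\log H(a,b)$, by at most
\begin{equation}\label{infl}
C\beta_i(a,b)\,\frac{H(a,y_i)H(y_i,b)}{H(a,b)}.
\end{equation}

Under $\bE^j$, consider two environments whose first $j$ cells are equal and whose other cells are independent. Let $H$ and $H'$ be the corresponding functions, and put
$$\Psi_j(z)=\bE^j[H(0,z)^2H'(z,x)^2].$$
Then $\Psi_0\leq CW$ by (\ref{W}). By martingale convergence, $\Psi_j(z)$ tends to the left-hand side of (\ref{decouple}). The law of the pair is still a product over cells, so Lemma \ref{tilt} and (\ref{decay}) hold under $\bE^j$.

The difference $\Psi_j(z)-\Psi_{j-1}(z)$ is the $\bE^j$-mean of the conditional covariance of $H(0,z)^2$ and $H'(z,x)^2$, given all cells but the $j$-th. In particular $\Psi_j\leq C\Psi_{j-1}$, so $M_n=\max_{j\leq n}\sup_z\Psi_j(z)/W(z)$ is finite. For $j\leq n$, write $\beta_j=\beta_j(0,z)$. Using (\ref{infl}) for both factors, and $\beta_j(z,x)\leq C\e$, we get
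\begin{align*}
|\Psi_j(z)-\Psi_{j-1}(z)|&\leq C\e\beta_j\,\bE^j\big[H(0,z)H'(z,x)\,H(0,y_j)H'(y_j,x)\,H(y_j,z)H'(y_j,z)\big]\\
&\leq C\e\beta_j\,e^{-2\la_-|y_j-z|}\sqrt{\Psi_j(z)\Psi_j(y_j)}\\
&\leq C\e\beta_j\,e^{-(2\la_--\frac74\la_+)|y_j-z|}\,M_nW(z).
\end{align*}
In the second line we removed the last two factors by (\ref{decay}), and then used the Cauchy--Schwarz inequality. The third line follows from (\ref{pi}). Now $2\la_->\frac74\la_+$, and $\sum_j\beta_je^{-c|y_j-z|}\leq C$ because $N$ is locally integrable and bounded at infinity. Summing over $j$ gives $M_n\leq C+C\e M_n$. So $M_n\leq C$ for small $\e$, which proves (\ref{decouple}).

\emph{Step 4: conclusion.} By the Efron--Stein inequality, (\ref{infl}) and (\ref{decouple}),
$$\Var G(0,x)\leq CN(x)^2\sum_i\beta_i(0,x)^2\,W(y_i)\leq C\e\,\frac{Q_t^2\,\bar G(x)^2}{\omega_t(x)}\sum_i\beta_i(0,x)\,\pi(y_i)^{7/4}.$$
The last sum is bounded, by (\ref{pi}) and (\ref{bubble}). Thus
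\begin{equation}\label{boot}
\Var G(0,x)\leq C\e\,Q_t^2\,\bar G(x)^2/\omega_t(x).
\end{equation}
Since $G\asymp NH$, this implies $Q_t\leq C_1+C_2\e Q_t^2$, with constants independent of $t$ and $\e$. We may assume $Q_1\leq C_1$ and $16C_1C_2\e\leq1$. If $Q_t\leq2C_1$, then $Q_{t/2}\leq4C_1$, and the inequality improves this to $Q_{t/2}\leq2C_1$. So $Q_t\leq2C_1$ for all $t=2^{-j}$. Letting $t\to0$ in (\ref{boot}) proves the theorem. \fin

\pf{Proof of Lemma \ref{semi}} By (\ref{lip}) we may assume that $|x|$ is large, and it is then enough to prove the inequality for $\bar G$. For a given path and $T>0$,
\begin{equation}\label{marks}
e^{-\int_0^TV(\xi_s)ds}=e^{-T}\sum_{n\geq0}\int_{0<s_1<\cdots<s_n<T}\ \prod_{j=1}^n(1-V(\xi_{s_j}))\,ds_1\cdots ds_n.
\end{equation}
Let $\mathsf m$ be the intensity measure of the rescaled obstacles, and $O_j$ the set of possible obstacles that cover $\xi_{s_j}$. An obstacle lying in exactly $k\geq1$ of the sets $O_j$ determines $k-1$ pairs of successive indices. Hence
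$$\mathsf m\Big(\bigcup_jO_j\Big)=\sum_j\mathsf m(O_j)-\sum_{i<j}\mathsf m(O_{ij}),\qquad O_{ij}=(O_i\cap O_j)\setminus\bigcup_{i<l<j}O_l.$$
With $J_{ij}=e^{\mathsf m(O_{ij})}-1\geq0$, we obtain
$$\bE\Big[\prod_j(1-V(\xi_{s_j}))\Big]=(1-\ka)^n\prod_{i<j}(1+J_{ij})=(1-\ka)^n\sum_{\mathcal A}\prod_{(i,j)\in\mathcal A}J_{ij},$$
where $\mathcal A$ runs over all sets of pairs $i<j$. The weight $J_{ij}$ depends only on the increments of $\xi$ in $[s_i,s_j]$. It vanishes unless $|\xi_{s_i}-\xi_{s_j}|\leq r$.

Insert this in the mean of (\ref{marks}), and integrate against $dT\,\rmP_0(d\xi)$. This defines a positive measure $\mathsf M$ on configurations $(T,\xi,(s_j),\mathcal A)$, under which $\xi_T$ has density $\bar G$. Let $\mathsf P_x$ be the probability measure obtained by conditioning $\mathsf M$ on $\xi_T=x$, by means of Brownian bridges.

Call a time \emph{covered} if it lies in $[s_i,s_j]$ for some $(i,j)\in\mathcal A$. Let $T'$ be the total length of the uncovered part of $[0,T]$. Let $Y$ be the sum of the increments of $\xi$ over the components of the covered part. The weights do not involve the other increments, so
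$$\bar G(x)=\int\mathsf p_{T'}(x-Y)\,d\mathsf M.$$
By (\ref{gauss}) and the Cauchy--Schwarz inequality,
$$\bar G(x+w)\,\bar G(x-w)\geq\bar G(x)^2\,\mathsf E_x\big[e^{-|w|^2/(2T')}\big]^2.$$
It thus suffices to show that $\mathsf P_x(T'\geq c|x|)\geq1/2$.

Since $\bar G(x)\geq ce^{-\la_+|x|}$, we can choose $c_0>0$ such that
$$\mathsf P_x(T\leq2c_0|x|)\leq\frac1{\bar G(x)}\int_0^{2c_0|x|}\mathsf p_t(x)\,dt\leq\frac14.$$
Next, $T-T'\leq\sum_{i<j}(s_j-s_i)\ind\{|\xi_{s_i}-\xi_{s_j}|\leq r\}$. This bound does not involve $\mathcal A$, so we may return to (\ref{marks}). There, given the path and the environment, the $s_j$ form a Poisson process with intensity $1-V(\xi_s)\leq1$. By the Markov property,
$$\bar G(x)\,\mathsf E_x[T-T']\leq\iiint_{|y-y'|\leq r}\bE\big[G(0,y)G(y,z)G(z,y')G(y',x)\big]\,dy\,dz\,dy'.$$
Lemma \ref{tilt}(ii) lets us replace the two middle factors by $G^{\ka/2}$. Their integral over $z$ is then at most $C|y-y'|^{2-d}\leq CG(y,y')$. Integrating over $y'$ with Lemma \ref{det}(ii), we get
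$$\bar G(x)\,\mathsf E_x[T-T']\leq C\e\int\bE[G(0,y)G(y,x)]\,dy.$$
The last integral is at most $C|x|\bar G(x)$, as we see by splitting it in three parts. On $B(x,1)$, use Harnack's inequality for $G(0,\cdot)$. On the rest of $B(0,K|x|)$, use Lemma \ref{tilt}(iii) with $F=H(0,x)$. Outside this ball, Lemma \ref{tilt}(ii) gives a contribution of at most $Ce^{-cK|x|}$, which is $O(\bar G(x))$ for a large constant $K$.

Therefore $\mathsf E_x[T-T']\leq C\e|x|$. For small $\e$, Markov's inequality gives $\mathsf P_x(T-T'\geq c_0|x|)\leq1/4$. Hence $\mathsf P_x(T'\geq c_0|x|)\geq1/2$. \fin

\section{Proof of the main results}

The following lemma transfers the single-particle estimates to the branching process. We set
$$S(x)=\la\int_{\partial D}G^V(x,y)\,dy.$$

\begin{lemma}\label{transfer}
Let $\e\to0$ and $L\to\infty$.

\noindent{\rm(i)} If $q(y+\cdot)\to\ka$ weakly, uniformly in $y\in D$, then $u^q(0)\sim c_*h^q(0)$. If $a\to\ka$, then $v^a(0)\sim c_*h^a(0)$.

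\noindent{\rm(ii)} If $d\geq3$, then
$$\bE|u^V(0)-c_*h^V(0)|+\bE|S(0)-h^V(0)|=o(\bE[h^V(0)]).$$
\end{lemma}

We first deduce the results of the introduction from this lemma.

\pf{Proof of Theorem \ref{th1}} By extracting subsequences, we may assume that $L$ is bounded or tends to infinity. If $L$ is bounded, the ratio tends to $1$ by (\ref{LV}), and $\Xi\to0$ by the law of large numbers. So let $L\to\infty$. By (\ref{ratio}) and Lemma \ref{transfer}(i) for $v^\ka$, we must show that
\begin{equation}\label{goal}
\log u^V(0)=\log c_*+\Lambda+o(1+L\delta).
\end{equation}
If $L>\e^{-4}$, then $\log(1/\e)=o(L\delta)$. In this case (\ref{goal}) follows from Proposition \ref{lin} and the last two inequalities of (\ref{comp}), with $s=\e^{17}$.

Suppose that $L\leq\e^{-4}$. Hoeffding's inequality and the Borel--Cantelli lemma give the following almost surely. For all large $n$, every cube of the grid $n\mathbb Z^d$ within distance $n^{20}$ of the origin has a fraction $\ka+O(n^{-1/4})$ of its volume in $\Gamma$. Taking $n=[\e^{-1/4}]$, we see that $V$ satisfies the hypothesis of Lemma \ref{transfer}(i). So $u^V(0)\sim c_*h^V(0)$, and Proposition \ref{lin} gives (\ref{goal}). \fin

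\pf{Proof of Corollary \ref{cor}} Part (i) is immediate. Part (iii) follows from (\ref{goal}) and (\ref{hom1}), since $\Xi=o(L)$ a.s. For (ii), note that $\ind_\Gamma$ has a finite range of dependence. So $|\Gamma\cap[0,y]|-\ka|y|$ satisfies the central limit theorem, with variance $|y|\int\cC$, and the law of the iterated logarithm. This proves the assertions about convergence to $1$ when $\e R\to0$. If $\e R\to b\in(0,\infty)$, the ratio converges in law to the average of one or two independent copies of $e^{sX+s^2/2}$, where $X$ is standard normal and $s^2=\frac{\rho b}{2\ka}\int\cC$. If $\e R\to\infty$, then $\Xi$ is of order $\sqrt{\e R}$ in probability, and the ratio tends to infinity in probability. \fin

\pf{Proof of Theorem \ref{th2}} If $L$ is bounded, the claims follow from (\ref{LV}) by dominated convergence, since $R^2p_\e(R)\leq C$ by (\ref{comp}). So let $L\to\infty$. Theorem \ref{th3} and Minkowski's inequality give $\Var S(0)\leq C\e\,\bE[S(0)]^2$. With Lemma \ref{transfer}(ii), we obtain
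\begin{equation}\label{L1}
\frac{u^V(0)}{c_*\bE[S(0)]}\longrightarrow1\qquad\hbox{in }L^1(\bP).
\end{equation}
In the original coordinates, this is (i).

For (ii), the function $\bar G$ is radial. Put $\varphi(s)=\bar G(s)/G^\ka(s)$. By Lemma \ref{tilt}(ii), $\bar G$ is the Green function of a radial potential equal to $\ka+O(\e)$. For $s<s'$, the ratio $\bar G(s')/\bar G(s)$ is the probability of reaching $\bar B(0,s)$ alive from distance $s'$. It therefore lies between the corresponding ratios for $G^{\ka\pm C\e}$. Consequently $|(\log\varphi)'|\leq C\e$ on $[1,\infty)$.

Let $s,s'\geq1$ and $|x|=s+s'$. Green's formula reads
$$G(0,x)=\frac12\int_{|y|=s}\big(G(0,y)\,\partial_nG(y,x)-G(y,x)\,\partial_nG(0,y)\big)\,dy,$$
and it also holds for $G^\ka$. Take expectations. By Theorem \ref{th3} and the bound $|\nabla G|\leq CG$, the mean of each product differs from the product of the means by at most $C\sqrt\e\,\bar G(y)\bar G(x-y)$. Next substitute $\bar G=\varphi G^\ka$, and use the bound on $(\log\varphi)'$ to replace $\varphi(|x-y|)$ by $\varphi(s')$. With $\varrho(y)=|x-y|-s'\geq0$, we find
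$$\big|\bar G(x)-\varphi(s)\varphi(s')G^\ka(x)\big|\leq C\sqrt\e\,\varphi(s)\varphi(s')\int_{|y|=s}G^\ka(y)G^\ka(x-y)\,e^{\la\varrho(y)/2}\,dy.$$
We have $G^\ka(x-y)\leq CG^\ka(s')e^{-\la\varrho(y)}$. For $j\geq1$, the part of the sphere where $\varrho\leq j$ has area at most $Cj^{d-1}(ss'/(s+s'))^{(d-1)/2}$. So the last integral is at most $CG^\ka(x)$, and
$$|\log\varphi(s+s')-\log\varphi(s)-\log\varphi(s')|\leq C\sqrt\e.$$

By Fekete's lemma, $\zeta=\lim_{s\to\infty}s^{-1}\log\varphi(s)$ exists, and $|\log\varphi(s)-\zeta s|\leq C\sqrt\e$ for all $s\geq1$. Moreover $\zeta=O(\e)$. Define $\ka_\e$ by $\sqrt{2\ka_\e}=\la-\zeta$. Then
$$\bar G(x)=(1+O(\sqrt\e))\,G^{\ka_\e}(x),\qquad\hbox{uniformly for }|x|\geq1.$$
The function $\la\int_{\partial D}G^{\ka_\e}(\cdot-y)\,dy$ tends to $1$ uniformly on $\partial D$. By the maximum principle, $\bE[S(0)]\sim h^{\ka_\e}(0)$. The convergence in (ii) now follows from (\ref{L1}), Lemma \ref{transfer}(i) and (\ref{ratio}). Finally, compare this convergence with Theorem \ref{th1} for $L=\e^{-2}$. By (\ref{hom2}), we get $\ka-\ka_\e\sim\gamma\e$. \fin

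\pf{Proof of Lemma \ref{transfer}} Fix $k\geq1$ and let $E_k=\{k\leq\dd\leq k+1\}$. Choose a smooth function $\vartheta$ equal to $0$ on $\{\dd\leq k\}$ and to $1$ on $\{\dd\geq k+1\}$, with values in $[0,1]$ and first two derivatives bounded by $C$. If $\frac12\Delta w=qw+f$ in $D$, then
$$w(0)=-\int G(0,y)\big(\vartheta f+\nabla\vartheta\cdot\nabla w+\tfrac12w\Delta\vartheta\big)(y)\,dy.$$
Integrate the middle term by parts, and use $|\nabla G|\leq CG$ on $E_k$. This gives
\begin{equation}\label{green}
|w(0)|\leq C\int_{E_k}G(0,y)|w(y)|\,dy+\int_{\{\dd\geq k\}}G(0,y)|f(y)|\,dy.
\end{equation}
For $w=u-c_*h$, (\ref{comp}) shows that $|f|\leq Ch^2$ on $\{\dd\geq1\}$. Hence
\begin{equation}\label{red}
\Big|\frac{u(0)}{h(0)}-c_*\Big|\leq C\int_{E_k}\mu\,\Big|\frac uh-c_*\Big|+C\int_{\{\dd\geq k\}}\mu\,h.
\end{equation}

(i) Under our hypothesis, the integral of $q$ over any ball of radius $1/2$ centered near $D$ is bounded below. This has two consequences. First, the particle is killed with probability at least $c$ before moving by a unit distance, so $h\leq Ce^{-c\dd}$. Second, Harnack's inequality lets us drop the factor $q$ in Lemma \ref{det}(i), so that
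$$\int_{D_j}\mu\leq Cj\qquad\hbox{for }j\geq1.$$
(Near the pole, bound $G(0,\cdot)$ by the Green function of $B(0,1)$ plus $\max_{|y|=1}G(0,y)$.) By Lemma \ref{layer}, $|u/h-c_*|\leq Ce^{-\la k}+o(1)$ uniformly on $E_k$. The upper limit of (\ref{red}) is therefore at most
\begin{equation}\label{small}
Cke^{-\la k}+C\sum_{j\geq k}je^{-cj},
\end{equation}
which tends to $0$ as $k\to\infty$. The proof for $v^a$ is identical.

(ii) Take $q=V$ and apply $\bE_{h(0)}$ to (\ref{red}). With $F=G(0,y)h(y)$, we have
$$\bE_{h(0)}[\mu(y)X]=\bE_{h(0)}[\mu(y)]\,\bE_F[X].$$
Lemma \ref{tilt} gives $\int_{D_j}\bE_{h(0)}[\mu]\leq Cj$ and $\bE_F[h(y)]\leq Ce^{-c\dd(y)}$. It also gives $\bE_F[V(x)]\to\ka$, and $\bE_F[V(x)V(x')]\to\ka^2$ uniformly over $|x-x'|>r$. So $V(y+\cdot)\to\ka$ weakly, in probability under the weighted measure. Since $u/h$ is bounded on $E_k$, Lemma \ref{layer} yields
$$\bE_F\Big|\frac{u(y)}{h(y)}-c_*\Big|\leq Ce^{-\la k}+o(1),\qquad\hbox{uniformly for }y\in E_k.$$
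We again arrive at the bound (\ref{small}). This proves the estimate for $u^V$.

For $S$, apply (\ref{green}) with $w=S-h$, $f=0$ and $k=1$. Since $h\geq c$ on $E_1$, it suffices to show that $\bE_F|S(y)-h(y)|\to0$ uniformly for $y\in E_1$. We have just seen that $h(y)-e^{-\la\dd(y)}\to0$ in probability under the weighted measure. Applying Lemma \ref{tilt}(ii) once or twice, we get for $j=1,2$
$$\bE_F[S(y)^j]=\Big(\la\int_{\partial D}G^\ka(y-y')\,dy'\Big)^j+o(1)=e^{-j\la\dd(y)}+o(1).$$
The last equality holds because $\partial D$ becomes flat, and the integral of $G^\ka$ over a hyperplane at distance $t$ is $e^{-\la t}/\la$. Thus $S(y)-e^{-\la\dd(y)}\to0$ in mean square under the weighted measure, which completes the proof. \fin

\begin{thebibliography}{99}
\bibitem{Bo} E. Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} 123 (1989).
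\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CGZ} X. Chen, C. Gu, Z. Zhao. Branching random walk in random environment. arXiv:2608.13084.
\bibitem{Fl} M. Flury. Coincidence of Lyapunov exponents for random walks in weak random potentials. arXiv:math/0608357.
\bibitem{HZ} H. Hou, Y. Zhu. Asymptotic behaviours of critical branching random walk in $\R^d$. arXiv:2607.08187.
\bibitem{IV} D. Ioffe, Y. Velenik. Crossing random walks and stretched polymers at weak disorder. arXiv:1002.4289.
\bibitem{KM} E. Kosygina, T. Mountford. Crossing velocities for an annealed random walk in a random potential. arXiv:1103.0515.
\bibitem{KMZ} E. Kosygina, T. Mountford, M. Zerner. Lyapunov exponents of Green's functions for random potentials tending to zero. arXiv:0903.4928.
\bibitem{LV} J.-F. Le Gall, A. V\'eber. Escape probabilities for branching Brownian motion among mild obstacles. arXiv:1003.3726.
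\bibitem{MP} P. Mi{\l}o\'s, R. Peled. Delocalization of two-dimensional random surfaces with hard-core constraints. arXiv:1404.5895.
\bibitem{Ru} J. Rue\ss. Lyapunov exponents of Brownian motion: decay rates for scaled Poissonian potentials and bounds. arXiv:1101.3404.
\bibitem{Sl} G. Slade. \emph{The Lace Expansion and its Applications}. Lecture Notes in Math. 1879, Springer, 2006.
\bibitem{Sz} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{Zy1} N. Zygouras. Lyapounov norms for random walks in low disorder and dimension greater than three. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{Zy2} N. Zygouras. Strong disorder in semidirected random polymers. arXiv:1009.2693.
\end{thebibliography}

\end{document}
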